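\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\st}{\operatorname{st}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Graph braid groups on few strands]{Embedding Right-Angled Artin Groups into Graph Braid Groups on Few Strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabalka embedded each right-angled Artin group $G(\Delta)$ into a graph braid group on $\chi(\Delta)$ strands. We construct graphs $\Delta$ of arbitrarily large girth for which $\log_2\chi(\Delta)+O(\log\log\chi(\Delta))$ strands suffice, and we show that no graph needs fewer, up to the constant in the second term. We also show that Sabalka's bound is optimal for all graphs of chromatic number $m$ exactly when $m\le 4$. This answers a question of An, Oh and Park.
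\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite simple graph $\Delta$ determines a \emph{right-angled Artin group} $G(\Delta)$. Its generators are the vertices of $\Delta$, and its relations say that adjacent vertices commute. We write $\chi(\Delta)$ for the chromatic number of $\Delta$. The \emph{girth} of $\Delta$ is the least length of a cycle, and is infinite if there is none.

For a finite connected graph $\Gamma$, the \emph{graph braid group} $B_n\Gamma$ is the fundamental group of the space of $n$-element subsets of $\Gamma$. We call $n$ the number of \emph{strands}. The \emph{strand number} $s(\Delta)$ is the least $n\ge1$ such that $G(\Delta)$ embeds into $B_n\Gamma$ for some $\Gamma$.

Crisp and Wiest \cite{CW} showed that graph braid groups are subgroups of right-angled Artin groups. In the other direction, Sabalka \cite[Theorem 1.1]{Sab} showed that any proper coloring of $\Delta$ with $n$ colors gives an embedding of $G(\Delta)$ into some $B_n\Gamma$. Thus $s(\Delta)\le\chi(\Delta)$. An, Oh and Park \cite{AOP} recently made these embeddings undistorted, with the same number of strands, and proved that $s(\Delta)\le2$ only if $\Delta$ is bipartite. They ask whether $s(\Delta)=\chi(\Delta)$ always holds, and whether $\chi(\Delta)$ is at least bounded by a function of $s(\Delta)$.

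The chromatic number governs several related problems. Kim and Koberda used it to obstruct embeddings into right-angled Artin groups and mapping class groups \cite{KK1,KK2}; see also \cite{OP}. Their results give $\chi(\Delta)\le 2^{\chi(\Lambda)}-1$ whenever $G(\Delta)$ embeds into $G(\Lambda)$; compare \cite[Lemma 3.8]{AGH}. Button \cite{But} showed that $G(\Delta)$ acts properly on a product of $\chi(\Delta)$ trees. Bader, Bensaid and Petyt \cite{BBP} showed, under a branching hypothesis, that $G(\Delta)$ embeds quasi-isometrically into a product of as many trees as its dimension only if that dimension equals $\chi(\Delta)$.

Our main result is that the number of strands can be exponentially smaller than the chromatic number.

\begin{theorem}\label{thm:embedding}
For all $n\ge1$ and $\ell\ge3$ there is a finite graph $\Delta$ of girth greater than $\ell$ with
\[
\chi(\Delta)\ \ge\ \frac{1}{\lceil n/2\rceil+1}\binom{n}{\lfloor n/2\rfloor}
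\]
such that $G(\Delta)$ embeds into $B_n\Gamma$ for some graph $\Gamma$.
\end{theorem}

The right side has order $2^n n^{-3/2}$, and for $n=2k$ it is the $k$th Catalan number. For instance, $8$ strands are enough for some graph of chromatic number $14$, and $20$ strands for some graph of chromatic number $16796$. The next theorem shows that little more is possible.

\begin{theorem}\label{thm:obstruction}
Suppose that $G(\Delta)$ embeds into $B_n\Gamma$. Then $\chi(\Delta)\le\binom{n}{\lfloor n/2\rfloor}$. Moreover, if $r\ge1$ is an integer and $\Delta$ has girth greater than $2r$, then
\[
\chi(\Delta)\ \le\ c_0\,r\,2^n\,n^{-\frac32+\frac1{2r}},
\]
where $c_0$ is an absolute constant. In particular $\chi(\Delta)\le c_0\,2^n/n$, whatever the girth.
\end{theorem}

It follows that the least strand number of a graph of chromatic number $m$ is
\[
\log_2m+\Theta(\log\log m).
\]
Corollary \ref{cor:asymptotics} places the coefficient of $\log_2\log_2m$ between $1$ and $3/2$, and shows that it is $3/2$ for graphs of large girth. We do not determine it for arbitrary graphs. We do find the exact point at which Sabalka's bound stops being optimal.

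\begin{theorem}\label{thm:threshold}
If $\chi(\Delta)\le4$, then $s(\Delta)=\chi(\Delta)$. For every $m\ge5$ there is a graph $\Delta$ with $\chi(\Delta)=m$ and $s(\Delta)<m$.
\end{theorem}

Our embeddings pass through a second right-angled Artin group, to which Sabalka's theorem is applied. Each generator of $G(\Delta)$ is sent to a product of commuting generators of that group. Maps of this kind were used in \cite{CW,CDK,KK3,LL}, where the products for different generators have no factor in common. Here the products overlap heavily, and the overlap is what saves strands. The graphs of Theorem \ref{thm:embedding} are built from Otto's highly acyclic finite groups \cite{Otto} by the probabilistic method of Erd\H{o}s \cite{Erd}. The use of pure factors in Section \ref{sec:obstructions} follows Kim and Koberda \cite{KK1}.

\section{Preliminaries}\label{sec:prelim}

Colorings are always proper. A \emph{clique} is a set of pairwise adjacent vertices, and $\st(v)$ consists of $v$ and its neighbors. A set $W$ of vertices generates a subgroup $\gen W$, which is a retract and is the right-angled Artin group of the subgraph induced on $W$. We first restate the problem without braids.

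\begin{proposition}\label{prop:reduction}
The group $G(\Delta)$ embeds into $B_n\Gamma$ for some $\Gamma$ if and only if it embeds into $G(\Lambda)$ for some finite graph $\Lambda$ with $\chi(\Lambda)\le n$.
\end{proposition}

\begin{proof}
Given $\Lambda$, add isolated vertices if necessary so that it has a coloring using exactly $n$ colors, and apply Sabalka's theorem.

Conversely, let $G(\Delta)\le B_n\Gamma$. After subdividing $\Gamma$, we may use Abrams's discretized configuration spaces \cite{Abr}. Orient the edges of $\Gamma$. A $1$-cell of the unordered space moves one strand across an edge $e$, and we label it by $e$. Let $A_\Gamma$ be the right-angled Artin group generated by the edges of $\Gamma$, in which disjoint closed edges commute. By \cite[Theorem 2]{CW}, reading labels gives an embedding $B_n\Gamma\to A_\Gamma$.

In the ordered space, label a $1$-cell by $(e,i)$ if it moves the $i$th strand across $e$. Let $\Lambda$ have these pairs as vertices, with $(e,i)$ adjacent to $(e',j)$ when $i\ne j$ and $e\cap e'=\emptyset$. The second coordinate is an $n$-coloring of $\Lambda$. Reading labels gives a homomorphism from the pure braid group $PB_n\Gamma$ to $G(\Lambda)$. It is injective, because its composition with $(e,i)\mapsto e$ is the restriction of the embedding above. Finally, the $n!$-th powers of the generators of $G(\Delta)$ lie in $PB_n\Gamma$ and generate a copy of $G(\Delta)$.
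\end{proof}

Our embeddings will be specified by the following data.

\begin{definition}[Clique system]\label{def:system}
Let $\Delta$ and $\Lambda$ be finite graphs with $\chi(\Lambda)\le n$. A \emph{clique system} for $\Delta$ in $\Lambda$ assigns to each vertex $v$ of $\Delta$ a nonempty clique $S_v$ of $\Lambda$, so that distinct vertices $u,v$ are adjacent if and only if $S_u\cup S_v$ is a clique. For a set $U$ of vertices of $\Delta$, put $S_U=\bigcup_{u\in U}S_u$. The system is \emph{$(M,L)$-sparse} if the following hold.
\begin{itemize}
\item[(S1)] $\Lambda$ has no induced cycle whose length is at least $4$ and at most $nL$.
\item[(S2)] Every nonempty clique $U$ of $\Delta$ has $|S_U|\ge|U|$. If $K$ is a vertex of $\Lambda$ and $S_u\not\subseteq\st(K)$ for every $u\in U$, then also $|S_U\setminus\st(K)|\ge|U|$.
\item[(S3)] If $U$ is any set with $M<|U|\le L$, then either $|S_U|\ge|U|+2n$, or more than $2n$ elements of $S_U$ each lie in only one $S_u$ with $u\in U$.
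\end{itemize}
\end{definition}

If $U$ is a clique then so is $S_U$. Hence (S2) implies that cliques of $\Delta$ have at most $n$ vertices.

Given a clique system, choose integers $e(K,v)$ for $K\in S_v$, and put $e(K,v)=0$ for $K\notin S_v$. Choose them \emph{generically}: any minor of the matrix $(e(K,v))$ that is a nonzero polynomial in the chosen entries must have nonzero value. In particular the chosen entries are nonzero. We obtain a homomorphism
\begin{equation}\label{eq:phi}
\phi\colon G(\Delta)\to G(\Lambda),\qquad \phi(v)=\prod_{K\in S_v}K^{e(K,v)}.
\end{equation}

\begin{lemma}\label{lem:generic}
Let $g\in G(\Delta)$, and let $U\neq\emptyset$ be the set of generators with nonzero exponent sum in $g$. Then fewer than $|U|$ elements of $S_U$ have exponent sum zero in $\phi(g)$.
\end{lemma}

\begin{proof}
For $R\subseteq S_U$ let $U(R)=\{u\in U: S_u\cap R\ne\emptyset\}$. If the lemma fails, there is a nonempty set $R\subseteq S_U$ of elements with exponent sum zero such that $|U(R)|\le|R|$. Take $R$ minimal. Then $|U(R)|=|R|$, and Hall's theorem matches $R$ with $U(R)$. So the minor with rows $R$ and columns $U(R)$ is nonzero. This forces the elements of $U(R)$ to have exponent sum zero in $g$, a contradiction.
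\end{proof}

A graph is \emph{chordal} if it has no induced cycle of length at least $4$. By \cite{Gav}, the intersection graph of a family of subtrees of a tree is chordal. Conversely, every finite chordal graph has a \emph{clique tree}. This is a tree $T$ whose nodes $t$ index the maximal cliques $Q_t$, such that the nodes whose cliques contain a given vertex span a subtree. If $t,t'$ are adjacent nodes, then there is a vertex $K\in Q_{t'}\setminus Q_t$, and any such $K$ satisfies
\begin{equation}\label{eq:separator}
\st(K)\cap Q_t=Q_t\cap Q_{t'}.
\end{equation}

A \emph{clique element} of a right-angled Artin group is a nontrivial element of $\gen Q$ for some clique $Q$. Let $\|g\|$ denote word length with respect to all clique elements, and let $X(\Lambda)$ be the corresponding Cayley graph of $G(\Lambda)$. The next lemma is a version of a familiar fact about $\ell^\infty$-metrics on cube complexes; see \cite{Gen}.

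\begin{lemma}\label{lem:hyperbolic}
There is an absolute constant $\delta$ such that $X(\Lambda)$ is $\delta$-hyperbolic whenever $\Lambda$ has no induced $4$-cycle.
\end{lemma}

\begin{proof}
Let $I(x,y)$ be the set of vertices on geodesics from $x$ to $y$ in the standard Cayley graph, which is a median graph. This set spans a connected subgraph of $X(\Lambda)$, of diameter at most $1$ if $\|x^{-1}y\|\le1$. By the criterion of \cite[Proposition 3.1]{Bow}, it suffices to show that each $w\in I(x,y)$ is within distance $1$ of $I(x,z)\cup I(z,y)$ in $X(\Lambda)$, for every $z$.

Let $m$ be the median of $x,y,z$. Let $p\in I(x,z)$ be the median of $x,m,w$, and let $q\in I(z,y)$ be the median of $y,m,w$. A hyperplane separating $w$ from $p$ separates $\{x,m\}$ from $\{w,y\}$. A hyperplane separating $w$ from $q$ separates $\{y,m\}$ from $\{w,x\}$. Any two such hyperplanes therefore cross. Thus the supports of $w^{-1}p$ and $w^{-1}q$ are disjoint, and every vertex of one is adjacent to every vertex of the other. As there is no induced $4$-cycle, one of these supports is a clique.
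\end{proof}

Finally we recall Otto's groups. Let $\Omega$ be a group generated by a finite set $E$, and for $\alpha\subseteq E$ let $\Omega[\alpha]$ be the subgroup generated by $\alpha$. A \emph{coset cycle} of length $r\ge2$ is a sequence $(g_j,\alpha_j)_{j\in\mathbb Z/r}$ such that, for all $j$,
\[
g_{j+1}\in g_j\Omega[\alpha_j],\qquad
g_j\Omega[\alpha_{j-1}\cap\alpha_j]\cap g_{j+1}\Omega[\alpha_j\cap\alpha_{j+1}]=\emptyset .
\]

\begin{theorem}[Otto \cite{Otto}; see also \cite{Otto2}]\label{thm:otto}
For every finite set $E$ and every $N$ there is a finite group $\Omega$, generated by $E$ as a set of distinct involutions, with no coset cycle of length at most $N$.
\end{theorem}

By a \emph{coset} we mean a left coset of some $\Omega[\alpha]$. For $N\ge3$ we will use three consequences.
\begin{itemize}
\item[(O1)] $\Omega[\alpha]\cap\Omega[\beta]=\Omega[\alpha\cap\beta]$.
\item[(O2)] In a cyclic sequence of $r$ cosets, $3\le r\le N$, in which consecutive terms intersect, some three consecutive terms have a common point.
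\item[(O3)] Pairwise intersecting cosets have a common point.
\end{itemize}
For (O1), an element $h$ of the left side but not the right would give the coset cycle $(1,\alpha),(h,\beta)$. For (O2), take $g_j$ in the intersection of the $(j-1)$st and $j$th cosets. Property (O3) follows by induction from (O1) and the case $r=3$ of (O2).

\section{Embeddings}\label{sec:embeddings}

All of our embeddings come from the following proposition. It is essential that $L$ does not depend on the size of the graphs.

\begin{proposition}\label{prop:injective}
For all $n,M\ge1$ there is $L=L(n,M)$ such that the homomorphism \eqref{eq:phi} is injective for every $(M,L)$-sparse clique system.
\end{proposition}

\begin{proof}
We use the local-to-global theorem for quasigeodesics in $\delta$-hyperbolic spaces \cite[Chapitre 3, Th\'eor\`eme 1.4]{CDP}, with $\delta$ as in Lemma \ref{lem:hyperbolic}. It gives an integer $\rho=\rho(M)\ge4$ with the following property. If a closed edge path $x_0,\dots,x_m$ in a $\delta$-hyperbolic graph satisfies
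\begin{equation}\label{eq:local}
|i-j|\le M\bigl(d(x_i,x_j)+1\bigr)\quad\text{whenever }|i-j|\le\rho,
\end{equation}
then $m\le\rho$. Put $L=n\rho$.

Let $W$ be a set of at most $L$ vertices of $\Delta$. We will prove that
\begin{equation}\label{eq:claim}
\phi\text{ is injective on }\gen W,\quad\text{and}\quad \|g\|\le M\bigl(\|\phi(g)\|+1\bigr)\text{ for }g\in\gen W.
\end{equation}
This suffices. Indeed, let $\phi(g)=1$, and write $g=f_1\cdots f_m$ as a shortest product of clique elements. Any $\rho$ consecutive factors involve at most $L$ generators. By \eqref{eq:claim}, the points $x_i=\phi(f_1\cdots f_i)$ form a closed edge path in $X(\Lambda)$ satisfying \eqref{eq:local}. Thus $m\le\rho$, and \eqref{eq:claim} gives $g=1$.

\smallskip\noindent\emph{Injectivity on $\gen W$.}
By (S1), the subgraph of $\Lambda$ induced on $S_W$ is chordal. Let $T$ be a clique tree for it, and put
\[
U_t=\{u\in W:S_u\subseteq Q_t\},\qquad A_t=\gen{Q_t},\qquad H_t=\gen{U_t}.
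\]
Each $U_t$ is a clique. The nodes $t$ with $u\in U_t$ span a nonempty subtree, and any two adjacent vertices of $W$ lie in a common $U_t$. Hence $\gen W$ and $\gen{S_W}$ are the fundamental groups of trees of groups over $T$. The vertex groups are $H_t$ and $A_t$ respectively, and the edge groups are $\gen{U_t\cap U_{t'}}$ and $\gen{Q_t\cap Q_{t'}}$. Since $\phi(H_t)\le A_t$, there is an equivariant map $Y\to Y'$ between the Bass--Serre trees. We regard $T$ as a fundamental domain in each of them.

By (S2) and Lemma \ref{lem:generic}, $\phi$ is injective on each $H_t$. Suppose that $t'$ is adjacent to $t$, and that $f\in H_t$ has $\phi(f)\in\gen{Q_t\cap Q_{t'}}$. Choose $K$ as in \eqref{eq:separator}. Let $U$ be the set of generators occurring in $f$ that are not in $U_{t'}$. Then $S_u\not\subseteq\st(K)$ for each $u\in U$. Deleting the other generators from $f$ leaves an element whose image still lies in $\gen{\st(K)}$. If $U$ were nonempty, (S2) would contradict Lemma \ref{lem:generic}. Thus $f\in\gen{U_t\cap U_{t'}}$.

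This says that $Y\to Y'$ is locally injective, so it is injective. An element of $\gen W\cap\ker\phi$ therefore fixes $Y$. It lies in some $H_t$, and so it is trivial.

\smallskip\noindent\emph{The length estimate.}
View $Y$ as a subtree of $Y'$, and fix a node $o\in T$. Let $g\in\gen W$, and write $\phi(g)=h_1\cdots h_m$ as a product of $m=\|\phi(g)\|$ clique elements. By retracting, we may assume that every $h_j$ is in $\gen{S_W}$, and so fixes a node of $T$. Consecutive trees in the sequence $T,\ h_1T,\ \dots,\ h_1\cdots h_mT$ then intersect. Their union contains the geodesic from $o$ to $go$, which lies in $Y$. This geodesic is therefore a concatenation of at most $m+1$ segments, each contained in a $\gen{S_W}$-translate of $T$.

Write the endpoints of these segments as $g_jt_j$, with $g_j\in\gen W$ and $t_j\in T$, where the first $g_j$ is $1$ and the last is $g$. It is enough to bound each $\|g_j^{-1}g_{j+1}\|$ by $M$. So let $f\in\gen W$ and $t,t'\in T$, and suppose that the segment from $t$ to $ft'$ lies in a translate $hT$. We must show that $\|f\|\le M$.

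We have $ht=t$ and $ht'=\phi(f)t'$, so $\phi(f)\in A_tA_{t'}$. In particular, at most $2n$ generators have nonzero exponent sum in $\phi(f)$. Also, the segment projects to the geodesic $t=t^0,\dots,t^p=t'$ of $T$, so $f\in H_{t^0}\cdots H_{t^p}$. A generator $u$ belongs to $H_{t^i}$ for an interval of values of $i$, and these groups are abelian. We can therefore collect all occurrences of $u$ into one power. This writes $f$ as a product of nonzero powers of distinct generators, which form a set $U\subseteq W$.

If $|U|>M$, then either alternative of (S3) gives more than $2n$ generators with nonzero exponent sum in $\phi(f)$. For the first alternative this is Lemma \ref{lem:generic}, and for the second it is immediate. Hence $\|f\|\le|U|\le M$, and \eqref{eq:claim} is proved.
\end{proof}

Some condition like (S3) is needed. Let $\Delta$ be a long cycle $v_1,\dots,v_m$, and let $S_{v_j}=\{K_{j-1},K_j\}$ with indices modulo $m$. Whatever the exponents $e(K,v)$, some word $v_1^{a_1}\cdots v_m^{a_m}$ with all $a_j\ne0$ telescopes under $\phi$ to a power of $K_0$. Its commutator with $v_1$ is then a nontrivial element of the kernel.

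We now construct the graphs of Theorem \ref{thm:embedding}. For $n\le3$ a single vertex will do, so let $n\ge4$ and $k=\lfloor n/2\rfloor$. Put $L=L(n,2n)$, and increase $\ell$ so that $\ell\ge nL$.

A \emph{type} is a $k$-element subset of $\{1,\dots,n\}$. Let $\cI$ be the set of pairs of types $i=\{C,C'\}$ such that $D_i=C\cap C'$ has at most $k-2$ elements. A family of types containing no pair from $\cI$ consists either of supersets of one $(k-1)$-set or of subsets of one $(k+1)$-set. So it contains at most a proportion
\[
\theta=\bigl(\lceil n/2\rceil+1\bigr)\Big/\binom nk
\]
of all types. Fix $\varepsilon>0$ such that $(\theta+\varepsilon+\varepsilon|\cI|)^{-1}>\lceil1/\theta\rceil-1$.

If $q$ is large, then every set of size $m\ge q$ carries a graph of girth greater than $\ell$ in which any two disjoint subsets of size at least $\varepsilon m$ are joined by an edge. This is the argument of \cite{Erd}. Take edges independently with probability $d/m$, for a large constant $d$. With high probability, every two such subsets are joined by at least $\varepsilon^2dm/2$ edges, and there are only $o(m)$ cycles of length at most $\ell$. Then delete an edge from each of these cycles. Fix such a $q$ with $q\ge\max(2,|\cI|/\varepsilon^2)$.

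Let $E$ be the disjoint union of sets $E_i$ of size $q$, for $i\in\cI$. Let $\Omega$ be given by Theorem \ref{thm:otto} with $N=2\ell+1$. An \emph{$i$-block} is a coset of $\Omega[E_i]$. For $1\le c\le n$, a \emph{class of color $c$} is a coset of $\Omega[\bigcup_{i:\,c\in D_i}E_i]$. Classes of different colors are regarded as distinct, even if they are equal as sets. By (O1) we have the following facts.
\begin{itemize}
\item Distinct blocks have at most one common point.
\item A class of color $c$ that meets an $i$-block contains it if $c\in D_i$, and meets it in one point otherwise.
\item Any $k-1$ classes of distinct colors have at most one common point.
\end{itemize}

Every block $B$ has at least $q$ elements, so we may put on it a graph $R_B$ as above. Given an assignment of a type $C_u$ to each $u\in\Omega$, define $\Delta$ as follows. Its vertex set is $\Omega$. For each $i$-block $B$, an edge $uv$ of $R_B$ is an edge of $\Delta$ when $\{C_u,C_v\}=i$.

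\begin{lemma}\label{lem:chromatic}
The types can be assigned so that $\chi(\Delta)\ge1/\theta$.
\end{lemma}

\begin{proof}
A \emph{veto} chooses, for each $i$ and each $i$-block, one of the two types in $i$. It \emph{allows} a vertex $u$ if $C_u$ is not chosen at any block containing $u$. There are at most $|\cI||\Omega|/q\le\varepsilon^2|\Omega|$ blocks, and so at most $2^{\varepsilon^2|\Omega|}$ vetoes.

Assign the types independently and uniformly at random, and fix a veto. The types not chosen at any block containing $u$ include no pair from $\cI$. So $u$ is allowed with probability at most $\theta$. By Hoeffding's inequality, the probability that more than $(\theta+\varepsilon)|\Omega|$ vertices are allowed is at most $e^{-2\varepsilon^2|\Omega|}$. Hence there is an assignment for which every veto allows at most $(\theta+\varepsilon)|\Omega|$ vertices.

For this assignment let $J$ be an independent set of $\Delta$. In each $i$-block $B$, one of the two types in $i$ occurs fewer than $\varepsilon|B|$ times on $J\cap B$. Choosing that type defines a veto which allows all but at most $\varepsilon|\cI||\Omega|$ elements of $J$. Thus $|J|\le(\theta+\varepsilon+\varepsilon|\cI|)|\Omega|$, and the choice of $\varepsilon$ gives the result.
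\end{proof}

Fix such an assignment. Let $S_u$ consist of the $k$ classes that contain $u$ and have colors in $C_u$. Let $\Lambda$ be the graph whose vertices are the classes, with two of them adjacent if they intersect or if both lie in $S_u\cup S_v$ for some edge $uv$ of $\Delta$.

Suppose that $uv$ is an edge of $\Delta$ in an $i$-block $B$. Then $S_u\cap S_v$ consists of the classes containing $B$, one for each color in $D_i$. There are at least two members of $S_u\setminus S_v$, and each meets $B$ only in $u$. In particular, the colors of the classes form an $n$-coloring of $\Lambda$.

\begin{lemma}\label{lem:separation}
Let $B$ be a block. Let $X_1,\dots,X_r$, with $r\le2\ell$, be cosets that each meet $B$ in at most one point, and suppose that consecutive ones intersect. If $u\in X_1\cap B$ and $v\in X_r\cap B$, then $u=v$.
\end{lemma}

\begin{proof}
We induct on $r$, the case $r=1$ being trivial. Apply (O2) to $B,X_1,\dots,X_r$. If $X_r,B,X_1$ have a common point, then $u=v$. Otherwise the middle term of the triple is some $X_j$, which can be deleted without affecting the hypotheses.
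\end{proof}

\begin{lemma}\label{lem:cycles}
The graph $\Delta$ has girth greater than $\ell$. Moreover, let $K_1,\dots,K_r$ be a cycle in $\Lambda$ with $3\le r\le\ell$. If $K_1$ and $K_2$ are disjoint and lie in $S_u\cup S_v$, where $uv$ is an edge of $\Delta$, then some third $K_j$ lies in $S_u\cup S_v$.
\end{lemma}

\begin{proof}
Take a cycle of length at most $\ell$ in $\Delta$, and let $B$ be the block of one of its edges. A maximal subpath with no edge in $B$ would have two distinct endpoints in $B$. The blocks of its edges would then contradict Lemma \ref{lem:separation}. So the whole cycle lies in $R_B$, which is impossible.

For the second statement, let $B$ be the block of $uv$. A class containing $B$ lies in $S_u\cap S_v$ and meets both $K_1$ and $K_2$, so it is neither of them. We may thus assume that each $K_j$ meets $B$ in at most one point.

Whenever $K_j\cap K_{j+1}=\emptyset$, choose an edge $u_jv_j$ of $\Delta$ with $K_j\in S_{u_j}$ and $K_{j+1}\in S_{v_j}$, taking the given edge for $j=1$. Insert its block between $K_j$ and $K_{j+1}$. We get a cyclic sequence of at most $2\ell$ cosets in which consecutive terms intersect. Apply Lemma \ref{lem:separation} between successive occurrences of $B$. It shows that the edges $u_jv_j$ lying in $B$ form a closed walk in $R_B$, of length at most $\ell$. As $R_B$ has girth greater than $\ell$, this walk uses the edge $uv$ a second time, say at $j\ne1$. Then $K_j,K_{j+1}\in S_u\cup S_v$, and one of them differs from $K_1$ and $K_2$.
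\end{proof}

\begin{lemma}\label{lem:sparse}
The sets $S_u$ form a $(2n,L)$-sparse clique system for $\Delta$ in $\Lambda$.
\end{lemma}

\begin{proof}
We begin with two observations.

(a) \emph{A clique of $\Lambda$ either has a common point or lies in $S_u\cup S_v$ for an edge $uv$.} If its members pairwise intersect, use (O3). Otherwise apply Lemma \ref{lem:cycles} to the triangles through a disjoint pair.

(b) \emph{If $uv$ is an edge and $S_u\cup S_v$ contains $k-1$ members of $S_w$, then $w\in\{u,v\}$.} The only common point of these members is $w$. So if $w\notin\{u,v\}$, then one of them contains $u$ but not $v$, and another contains $v$ but not $u$. These two intersect, contrary to Lemma \ref{lem:separation}.

If $u\ne v$, then $S_u\cup S_v$ has no common point. By (a) and (b) it is a clique only when $uv$ is an edge. So we have a clique system. For (S1), take a cycle in $\Lambda$ of length between $4$ and $\ell$. Three of its vertices are pairwise adjacent, by (O2) if consecutive classes always intersect and by Lemma \ref{lem:cycles} otherwise. So the cycle is not induced.

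We next prove (S2) with $2|U|$ in place of $|U|$. A nonempty clique $U$ of $\Delta$ is a vertex or an edge, and $|S_U|\ge2|U|$ in both cases. Let $K$ be a class whose star contains no $S_u$ with $u\in U$.

First let $U=\{w\}$, and suppose that $\st(K)$ contains $k-1$ members of $S_w$. Apply (a) and (b) to the clique formed by these members and $K$. Either $w\in K$, or $K\in S_w\cup S_v$ for some edge $wv$. In both cases $S_w\subseteq\st(K)$, a contradiction. So $|S_w\setminus\st(K)|\ge2$.

Now let $U=\{u,v\}$, and note that $K\notin S_u\cup S_v$. Any $J\in S_u\setminus S_v$ and $J'\in S_v\setminus S_u$ are disjoint, by Lemma \ref{lem:separation}. By Lemma \ref{lem:cycles}, $K$ is not adjacent to both. We may therefore assume that $\st(K)$ misses $S_v\setminus S_u$. Then
\[
|S_U\setminus\st(K)|=|S_v\setminus S_u|+|S_u\setminus\st(K)|\ge4 .
\]

For (S3) it suffices to show that $|S_U|\ge2|U|$ whenever $|U|\le L$. The subgraph induced on $S_U$ is chordal. Choose a rooted clique tree for it. Let $U^t$ be the set of $u\in U$ for which $t$ is the node nearest the root with $S_u\subseteq Q_t$. The sets $U^t$ are cliques, and they partition $U$. At the root, $|Q_t|\ge2|U^t|$. If $t$ has parent $t'$, choose $K$ as in \eqref{eq:separator}. No $S_u$ with $u\in U^t$ lies in $\st(K)$, so the strengthened (S2) gives $|Q_t\setminus Q_{t'}|\ge2|U^t|$. The root clique and the sets $Q_t\setminus Q_{t'}$ partition $S_U$, and we sum over $t$.
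\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Lemmas \ref{lem:chromatic} and \ref{lem:cycles} give the chromatic number and the girth. By Lemma \ref{lem:sparse} and Proposition \ref{prop:injective}, $G(\Delta)$ embeds into $G(\Lambda)$, where $\chi(\Lambda)\le n$. Now apply Proposition \ref{prop:reduction}.
\end{proof}

For very small $n$, Theorem \ref{thm:embedding} does not improve on Sabalka's bound. A different clique system does so already for $n=4$.

\begin{example}\label{ex:five}
We construct a graph $\Delta$ with $\chi(\Delta)\ge5$ and $s(\Delta)\le4$. Let $L=L(4,85)$ and $\ell=100L$. Every vertex of $\Delta$ will carry a \emph{list}, which is a subset of $\{1,2,3,4\}$.

For $\{i,j,l\}=\{1,2,3\}$, let $P_i$ be a path on five vertices with lists
\[
\{i,4\},\quad\{4,j\},\quad\{j,l\},\quad\{l,4\},\quad\{4,i\}.
\]
In any coloring of $P_i$ from its lists, at least one end has color $i$.

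Take a $3$-uniform hypergraph with parts $V_1,V_2,V_3$, each edge meeting each part, whose incidence graph has girth greater than $\ell$, and which has at least six times as many edges as vertices. (Take a hypergraph of large girth and large chromatic number \cite{EH}, pass to a subhypergraph of large average degree, and partition its vertices at random.) Replace each vertex in $V_i$ by a copy of $P_i$. Replace each edge by a \emph{clause vertex} with list $\{1,2,3\}$, joined to a random end of each of its three paths. Since $2(7/8)^6<1$, there is an outcome with the following property: however one selects an end of each path, some clause vertex is joined to three selected ends. This outcome $\Delta_0$ has girth greater than $\ell$, and it cannot be colored from its lists.

By \cite{BS}, there are uniquely $4$-colorable graphs $Z$ of arbitrarily large girth. Give each vertex of $Z$ the list consisting of its own color. For each vertex $v$ of $\Delta_0$ and each color missing from its list, join $v$ to a vertex of $Z$ of that color. If the girth of $Z$ is large enough, all these vertices of $Z$ can be chosen at mutual distance greater than $\ell$. Indeed, a shortest cycle of $Z$ is isometrically embedded, and each vertex of $Z$ has neighbors of all three other colors. The resulting graph $\Delta$ has girth greater than $\ell$. A $4$-coloring of $\Delta$ would, after renaming the colors, color $\Delta_0$ from its lists. Hence $\chi(\Delta)\ge5$.

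A \emph{piece} of color $c$ is a component of the subgraph induced on the vertices whose lists contain $c$. Each piece is a tree of diameter at most $2$. The lists of adjacent vertices are incomparable and share at most one color, so distinct pieces have no common edge. Let $\Lambda$ have the pieces as vertices, with two of them adjacent if they intersect or are joined by an edge. It is $4$-colored. Let $S_v$ be the set of pieces containing $v$. We check that this is an $(85,L)$-sparse clique system. By the choice of $\ell$, each check takes place in an induced subtree of $\Delta$.

If $u$ and $v$ are adjacent, then $S_u\cup S_v$ is a clique. Suppose that they are distinct and not adjacent, but are close enough for their pieces to touch. Some piece in $S_u$ avoids the first edge of the geodesic from $u$ to $v$, and some piece in $S_v$ avoids the last edge. These two pieces are neither equal nor adjacent. So we have a clique system.

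Two pieces are adjacent exactly when they intersect after each is enlarged by the adjoining half-edges. Since intersection graphs of subtrees are chordal, (S1) holds. In (S2), only an edge $U=\{u,v\}$ needs checking. Choose $J\in S_u\setminus S_v$ and $J'\in S_v\setminus S_u$. The piece $K$ contains neither $u$ nor $v$, so it is not adjacent to both $J$ and $J'$. Say $J'\notin\st(K)$. Then $J'$ and a member of $S_u\setminus\st(K)$ are two elements of $S_U\setminus\st(K)$.

For (S3), suppose that $|U|\le L$ and that both alternatives fail. Each vertex of $Z$ is a piece on its own, so $U$ contains at most $8$ of them. Let $U'$ be the rest of $U$, and let $y$ be the number of its clause vertices. The incidence graph between $U'$ and $S_{U'}$ is a forest, because pieces share no edges and $\Delta$ has large girth. If it has $p$ components, then counting its edges gives $y+p=|S_U|-|U|\le7$. Deleting the clause vertices from this forest leaves $p+2y\le14$ components, each containing at most five elements of $U'$. Thus $|U|\le8+7+70=85$.

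Propositions \ref{prop:injective} and \ref{prop:reduction} now give $s(\Delta)\le4$.
\end{example}

\section{Obstructions and Corollaries}\label{sec:obstructions}

Suppose that $G(\Delta)$ embeds into $B_n\Gamma$. By Proposition \ref{prop:reduction}, it embeds into $G(\Lambda)$ for some $n$-colored graph $\Lambda$.

A \emph{pure factor} of $G(\Lambda)$ is a conjugate of a nontrivial cyclically reduced element which is not a proper power and whose support is connected in the complement of $\Lambda$. We keep just one pure factor from each inverse pair. Servatius's centralizer theorem \cite{Ser} gives the following facts.
\begin{itemize}
\item Each element is uniquely a product of nonzero powers of distinct, pairwise commuting pure factors.
\item Two elements commute if and only if each pure factor of one commutes with each pure factor of the other.
\item If two distinct pure factors commute, then the supports of their cyclic reductions are disjoint, and every vertex of one is adjacent to every vertex of the other.
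\end{itemize}
Give each pure factor the color of some vertex in the support of its cyclic reduction. Distinct commuting pure factors then have distinct colors.

For an embedding $\phi\colon G(\Delta)\to G(\Lambda)$, let $S_v$ now denote the set of pure factors of $\phi(v)$, and let $C_v\subseteq\{1,\dots,n\}$ be the set of their colors. The group $\gen{S_v}$ is free abelian with basis $S_v$. Choose $\phi$ so that $\sum_v|S_v|$ is as small as possible.

\begin{lemma}\label{lem:isolated}
For each vertex $v$ we have $\phi^{-1}\gen{S_v}=\gen v$. In particular, $S_u\not\subseteq S_v$ when $u\ne v$.
\end{lemma}

\begin{proof}
Let $\phi(g)\in\gen{S_v}$. For each $x\in\st(v)$, the element $\phi(g)$ commutes with $\phi(x)$. So $g$ lies in the centralizer of $x$, which is $\gen{\st(x)}$. Hence $g\in\gen W$, where $W=\bigcap_{x\in\st(v)}\st(x)$ is a clique containing $v$. Write $g=v^ah$ with $h\in\gen{W\setminus\{v\}}$. Then $\phi(h)\in\gen{S_v}$.

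If $h\ne1$, there are integers $b\ne0$ and $b'$ such that the pure factors of $\phi(v^bh^{b'})$ form a proper subset of $S_v$. Consider the endomorphism of $G(\Delta)$ which sends $v$ to $v^bh^{b'}$ and fixes the other generators. It is the composition of the automorphism $v\mapsto vh^{b'}$ with the injection $v\mapsto v^b$, so it is injective. Precomposing $\phi$ with it contradicts minimality.
\end{proof}

A \emph{facet} of $v$ is a set obtained from $S_v$ by deleting one element. Different vertices may have a facet in common.

\begin{lemma}\label{lem:forest}
The bipartite graph joining each vertex of $\Delta$ to its facets is a forest.
\end{lemma}

\begin{proof}
Suppose that $\tau_0,v_1,\tau_1,\dots,v_m,\tau_m=\tau_0$ is a cycle. Let $z_0$ be a nonzero power of the single element of $\tau_0\setminus\tau_1$. If this power is sufficiently divisible, we can choose integers $a_1,\dots,a_m$ in turn so that
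\[
z_j=z_{j-1}\phi(v_j)^{a_j}\in\gen{\tau_j}.
\]
This is possible because $z_{j-1}\in\gen{S_{v_j}}$ and only one coordinate has to be cancelled. Note that $a_1\ne0$. The element $g=v_1^{a_1}\cdots v_m^{a_m}$ has $\phi(g)=z_0^{-1}z_m\in\gen{\tau_0}$. By Lemma \ref{lem:isolated}, $g$ is a power of $v_1$, and abelianizing shows that $g=v_1^{a_1}$. But $\phi(v_1^{a_1})\notin\gen{\tau_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
If $u$ and $v$ are adjacent, then the elements of $S_u\cup S_v$ commute, so they have distinct colors. By Lemma \ref{lem:isolated}, the sets $C_u$ and $C_v$ are therefore incomparable. The subsets of $\{1,\dots,n\}$ can be partitioned into $\binom n{\lfloor n/2\rfloor}$ chains, by the theorems of Sperner and Dilworth. Coloring $v$ by the chain containing $C_v$ proves the first bound.

For the second bound we may assume that $n\ge2$. Root each tree of Lemma \ref{lem:forest} at a facet. Each vertex $v$ then has a parent facet $S_v\setminus\{p_v\}$, and $v$ is the unique parent of each of its other facets.

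Split $\{1,\dots,n\}$ into sets $N_1,N_2$ whose sizes $n_1,n_2$ differ by at most one. Partition the subsets of $N_j$ into $w_j=\Theta(2^{n_j}/\sqrt n)$ chains. By the theorem of Cooper, Ellis and Kahng on asymmetric covering codes \cite{CEK}, there is a family $\mathcal D_j$ of $O(2^{n_j}/n)$ subsets of $N_j$ such that every subset of $N_j$ is obtained from a member of $\mathcal D_j$ by adding at most one element.

We label each vertex $v$ by a triple $(j,D,\mathcal C)$ as follows. Choose $j$ so that the color of $p_v$ is not in $N_j$. Choose $D\in\mathcal D_j$ so that $C_v\cap N_j$ is $D$ with at most one element added. Let $\mathcal C$ be the chain containing $A_v=C_v\cap N_{3-j}$. We will color the vertices of each label with a separate palette.

Fix a label, and consider only the vertices that carry it. Let $\tau_v$ consist of the elements of $S_v$ with colors in $A_v\cup D$. This is either $S_v$ or a facet whose parent is $v$. By Lemma \ref{lem:isolated} and the uniqueness of parents, the map $v\mapsto\tau_v$ is injective.

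If $u,v$ are adjacent and $A_u\subseteq A_v$, then $\tau_u\subseteq\tau_v$, because $S_u\cup S_v$ has at most one element of each color. By injectivity, $A_u\ne A_v$. Direct this edge from $v$ to $u$. Any vertex $x$ reachable from $v$ by a directed path has $\tau_x\subseteq\tau_v$, and so is determined by $A_x$. Hence at most $|\mathcal C|$ vertices are reachable from $v$.

Color the vertices greedily by positive integers, in order of increasing $|A_v|$. If $v$ receives the color $t$, then each sequence $t>t_1>\dots>t_r\ge1$ is the sequence of colors on a directed path starting at $v$. These paths have distinct endpoints, since the girth exceeds $2r$. Thus $\binom{t-1}r\le|\mathcal C|$, and it follows that $t\le2r|\mathcal C|^{1/r}$. Summing over labels and using concavity, we get
\[
\chi(\Delta)\le\sum_{j=1}^2|\mathcal D_j|\cdot2r\,w_{3-j}\Bigl(\frac{2^{n_{3-j}}}{w_{3-j}}\Bigr)^{1/r}
=O\bigl(r\,2^n\,n^{-\frac32+\frac1{2r}}\bigr),
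\]
with an absolute implied constant. Every simple graph has girth greater than $2$, so the case $r=1$ always applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
For $1\le n\le3$ we have $\binom n{\lfloor n/2\rfloor}=n$. So $s(\Delta)<\chi(\Delta)$ forces $s(\Delta)\ge4$ and $\chi(\Delta)\ge5$. This proves the first statement.

The graph of Example \ref{ex:five} has an induced subgraph $\Delta'$ with $\chi(\Delta')=5$, and $G(\Delta')$ embeds into $G(\Lambda)$ with $\chi(\Lambda)\le4$. Join each of $\Delta'$ and $\Lambda$ to a complete graph on $m-5$ vertices. This multiplies both groups by $\mathbb Z^{m-5}$ and raises both chromatic numbers by $m-5$. Proposition \ref{prop:reduction} gives the second statement.
\end{proof}

\begin{corollary}\label{cor:asymptotics}
Let $\sigma(m)$ be the least strand number of a graph of chromatic number $m$. Then, as $m\to\infty$,
\[
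\log_2m+\log_2\log_2m-O(1)\ \le\ \sigma(m)\ \le\ \log_2m+\tfrac32\log_2\log_2m+O(1).
\]
Among graphs of chromatic number $m$ and girth greater than $2\lceil\log_2\log_2m\rceil$, the least strand number is
\[
\log_2m+\tfrac32\log_2\log_2m+O(\log\log\log m).
\]
\end{corollary}

\begin{proof}
For the upper bounds, take the least $n$ for which the bound of Theorem \ref{thm:embedding} is at least $m$, and pass to an induced subgraph of chromatic number $m$. For the lower bounds, the first part of Theorem \ref{thm:obstruction} gives $n\ge\log_2m$. Substitute this into the factor $n^{-3/2+1/(2r)}$ of the second part, first with $r=1$ and then with $r=\lceil\log_2\log_2m\rceil$.
\end{proof}

\begin{corollary}
There are graphs $\Delta$ and $\Lambda$ with $\chi(\Delta)$ arbitrarily large, such that $G(\Delta)$ embeds into $G(\Lambda)$ and $\chi(\Lambda)\le(1+o(1))\log_2\chi(\Delta)$. These groups $G(\Delta)$ act properly on products of $(1+o(1))\log_2\chi(\Delta)$ trees.
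\end{corollary}

\begin{proof}
Combine Corollary \ref{cor:asymptotics} with Proposition \ref{prop:reduction}. The group $G(\Lambda)$ acts properly on a product of $\chi(\Lambda)$ trees by \cite[Corollary 5.2]{But}.
\end{proof}

We have not estimated the distortion of our embeddings in the standard word metrics, and Proposition \ref{prop:reduction} does not provide an algorithm for computing $s(\Delta)$. The remaining gap in our bounds is a factor of $\sqrt n$ in the chromatic number, which drops to $\log n$ for graphs of large girth. Does an embedding of $G(\Delta)$ into $B_n\Gamma$ always force $\chi(\Delta)=O(2^nn^{-3/2})$?

\end{document}
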